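# Exact Self-Organized Criticality in Random Boolean Networks at a Finite Disconnection Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several local rules are believed to drive a Random Boolean Network to its critical connectivity $K_c$, on the strength of simulations or mean-field approximations. We give a disconnection rule for which the convergence is exact and can be proved, with quenched wiring and with no separation of time scales. An automaton may cut a link when two other, permanent, inputs change at the same step. In the thermodynamic limit the mean connectivity tends to $K_c$ without ever crossing it, and for every bias $p\neq1/2$ the distance is of order $1/t$. If links are also added at a small rate $h$, the network is attracted from either phase to a distance of order $\sqrt h$ from $K_c$. The damage avalanches are solved exactly and have exponents $3/2$ and $2$. We also show that the mean-field equations of the Luque–Ballesteros–Muro rule stop strictly inside the ordered phase for every $p\ne 1/2$.

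PACS numbers: 05.65.+b, 87.23.Kg, 89.75.Hc

## I. Introduction

Random Boolean Networks (RBN) are Kauffman's model of genetic regulation [1]. Each gene is a binary automaton which reads $K$ others through a random table of bias $p$. A small perturbation heals if $K$ is below

$$K_c=\frac1q,\qquad q=2p(1-p),\tag{1}$$

and spreads if $K$ is above it [2]. The conjecture that living networks operate near this line raises the question of how automata which see only their own inputs could find it. Several mechanisms have been proposed.

In [3] Luque, Ballesteros and Muro let an automaton with more than two links cut one whenever at least two of its inputs are $0$. Dynamics and disconnection share one clock. Their simulations end close to the line (1), and they argue from mean-field equations that the network stops on it. Their stability analysis, however, gives only the inequality $K^*\le K_c$ for the final connectivity. We will see that the inequality is strict.

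In [4] frozen automata of a threshold network gain links and active ones lose them. This rule was carried over to RBN in [5] (see the review [6]). The evidence for criticality is numerical, and an attractor is sought between two rewirings.

In [7] an adaptive neural network is solved in the pair approximation. It becomes critical in a double limit: link deletion must be infinitely slower than the dynamics, and link creation infinitely slower than deletion. The authors argue that both separations are necessary without centralized control.

In [8] an adaptive RBN is solved in the annealed approximation. The dynamics again relaxes between rewirings, and the result is critical when a ratio of two rates is set to one.

All these schemes couple the order parameter to the control parameter, as proposed in [9]. In the usual theory the coupling is linear, and the critical point is obtained in a limit of slow driving [10]. Exact tuning is known for low-dimensional control systems [11] and for networks with a global gain [12]. There are rigorous results for forest fires on random graphs with a vanishing lightning rate [13], and for a Curie–Weiss model with a global quadratic feedback [14]. We know of no proof that a local rule, acting at a fixed rate, brings a sparse Boolean network exactly to its critical line.

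Our goal is to give such a rule and such a proof. We keep the synchronous disconnections and the minimal connectivity $2$ of [3], and add two ideas. First, the cut is triggered by a coincidence of two changes. The feedback is then quadratic in the activity, and it fades fast enough to prevent an overshoot. Second, the inputs which trigger a cut are never themselves cut. The survival of a link is then independent of the signal it carries, and no annealed approximation is needed.

Section II defines the rule. Section III states the results for the undriven network, and Section IV those for the perturbed one. The proofs are in Section V, and Section VI summarizes. The work is entirely analytical.

## II. How can a disconnection rule stop exactly at the critical line?

There are $N$ automata with states $x_i^t\in\{0,1\}$. Each has $L$ input slots. The source of every slot is chosen uniformly and independently among the $N$ automata, once and for all. At time $t$ a set $\Lambda_i(t)$ of slots is *live*. Slots 1 and 2 are always live, and we call their sources the *anchors* of $i$. The state is updated by

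$$x_i^{t+1}=f_i^{t+1}\big(\text{states at time $t$ of the sources in }\Lambda_i(t+1)\big).\tag{2}$$

Whenever a table $f_i$ is drawn, its entries are independent and equal to $1$ with probability $p\in(0,1)$.

The initial states $x_i^0$ are independent fair bits. Each automaton starts with $\Lambda_i(1)=\{1,\dots,K_0\}$, where $2\le K_0\le L$, and with a random table $f_i^1$.

An automaton *flips* at time $t$ if $x_i^t\ne x_i^{t-1}$. It is *excited* at time $t$ if the source of one of its live slots flips at $t$. At step $t\ge1$, which leads from time $t$ to time $t+1$, every automaton does the following before applying (2).

1. **Disconnection.** If both anchors flip at $t$, then with probability $\epsilon$ it *attempts* a cut. If it has live slots other than 1 and 2, it cuts one of them at random and draws a new table.
2. **Mutation.** If it is excited, it draws a new table with probability $\eta$.
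3. **Drive.** With probability $h$ it is *driven*. It restores a random dead slot, if it has one, and in any case draws a new table.

These decisions use three independent coins per automaton and step. The basic model has $h=0$, and then we take $L=K_0$. Rule 3 is a steady version of the perturbation used in [3]. Unless otherwise stated,

$$0<\epsilon\le\tfrac1{12},\qquad 0<\eta\le1.\tag{3}$$

No limit is taken in these two parameters. An automaton decides whether to adapt from the last two values of its own inputs, and the decision does not involve $p$, $N$ or $t$.

Let $K_t$ be the mean number of live slots. Let $b_t=1-a(t)$ be the fraction of automata which flip at $t$, where $a(t)$ is the self-overlap. Both refer to the limit $N\to\infty$ at fixed $t$, in which they are deterministic (Section V.A). We write

$$y_t=K_t-K_c,\qquad \lambda_t=qK_t=1+qy_t .$$

The following picture motivates the rule but is not used in the proofs. Near the line one expects $\dot b\approx qb(y-mb)$ for some $m>0$, and $\dot y\approx-\epsilon b^2$. In the time variable $d\tau=b\,dt$ this is a linear damped oscillator. If it is overdamped, $b$ and $y$ can vanish together. With a linear feedback, $dy/d\tau$ is constant, and $y$ passes through zero while $b$ is still positive.

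## III. Results

Our main result is that the network reaches the critical line exactly.

**Theorem 1.** *Let $h=0$ and $K_0\ge K_c+\frac14$, and assume (3). Then $K_t>K_c$ at all times, and*

$$K_t\downarrow K_c,\qquad a(t)\to1 .$$

*If $p\ne1/2$, there are constants $0<c<C<\infty$, depending only on $p,K_0,\epsilon,\eta$, such that for all $t\ge1$*

$$\frac ct\le\frac{1-a(t)}2\le K_t-K_c\le\frac Ct .\tag{4}$$

For example, the single choice $K_0=10$, $\epsilon=1/12$ works for every bias in $[0.06,0.94]$, which contains the range simulated in [3]. The bias $p=1/2$ is degenerate, since there $K_c$ equals the minimal connectivity.

The connections of each automaton change at most $K_0-2$ times. Mutations continue, at a rate which tends to zero. Their role is to keep activity from avoiding a fixed part of the network forever. They can be removed if each automaton carries one more bit.

In this *flag model*, $\eta=h=0$. At time 1 the flag of an automaton is up if it flips. At a later time $t$, with probability $1-\nu$, the flag is set up or down according to whether the automaton flips at $t$. With probability $\nu$ it is copied from the flag at $t-1$ of one of the two anchors, chosen at random. Rule 1 is applied when the flags of both anchors are up.

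**Theorem 2.** *In the flag model let $K_0\ge K_c+\frac14$, $0<\epsilon\le\frac1{60}$ and $0<\nu\le 1/(2K_0)$. Then $K_t>K_c$ at all times, $K_t\downarrow K_c$ and $a(t)\to1$.*

Here, as in [3], a table changes only when a link is cut. The process therefore converges to a network whose links and tables are all fixed.

The coincidence is essential, because a linear feedback misses the line.

**Proposition 3.** *Let $p\ne1/2$.*

*(a) Let $h=0$, and let Rule 1 be triggered by a flip of the first anchor alone. Then $\lim_t K_t<K_c$ for all $\epsilon,\eta\in(0,1]$.*

*(b) Every solution of the mean-field equations of [3] with $a(0)<1$ has $\lim_t K(t)<K_c$.*

## IV. Perturbation Analysis

We consider two kinds of perturbation. The first is the steady addition of links. The network then approaches the line from the ordered phase as well as from the disordered one.

**Theorem 4.** *Let $p\neq1/2$ and $L\ge K_c+1$, and assume (3). There are positive constants $h_0,c,C$, depending only on $p,L,\epsilon,\eta$, with the following property. For every $h\in(0,h_0]$ and every initial connectivity $2\le K_0\le L$,*

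$$c\sqrt h\le\frac{1-a(t)}2\le K_t-K_c\le C\sqrt h\tag{5}$$

*for all sufficiently large $t$.*

The second perturbation tests whether the evolved network is really critical. This does not follow from $K_t\to K_c$ alone, because adaptation correlates the connectivities with the tables and states of other automata.

We stop the adaptation at time $t$, make two copies of the network, and invert one uniformly chosen automaton in one copy. Both copies then run with the links and tables of time $t$. Let $Z_n$ be their Hamming distance after $n$ steps.

**Theorem 5.** *In the basic, driven and flag models, for fixed $t$ and $n$, the vector $(Z_0,\dots,Z_n)$ converges in law as $N\to\infty$ to the first generations of a Galton–Watson process with Poisson offspring of mean $\lambda_t=qK_t$.*

The total size $S=\sum_nZ_n$ of this process has the Borel law [15]:

$$P(S=s)=\frac{e^{-\lambda_ts}(\lambda_ts)^{s-1}}{s!}
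=\frac{1+O(1/s)}{\lambda_t\sqrt{2\pi}}\;s^{-3/2}e^{-s/s_c},\qquad s_c=\frac1{\lambda_t-1-\ln\lambda_t}.\tag{6}$$

For $p\ne1/2$, the cutoff $s_c$ is of order $t^2$ in the basic model, by (4). In the driven model it is of order $1/h$, by (5).

Without drive, $\lambda_t\to1$ and the cutoff disappears. For the critical process, Kolmogorov's estimate [16] gives $u_n=P(Z_n>0)\sim2/n$. The duration $T=\min\{n:Z_n=0\}$ then satisfies

$$P(T=n+1)=u_n-(1-e^{-u_n})\sim 2/n^2 .$$

These are avalanches of damage, which differ from the avalanches of disconnections measured in [3].

## V. Analytic treatment

Why does the network neither cross the line nor stall above it? We answer the two questions separately, after reducing the problem to a tree.

### A. The infinite network

The reduction is the standard one for static RBN [17]. The history of an automaton up to time $t$ depends only on its ancestors within $t$ slots, of which there are at most $2L^t$. The process is therefore well defined on the infinite tree in which every vertex has $L$ sources of its own. We define $K_t$ and $b_t$ as expectations for a vertex $v$ of this tree. The histories of the $L$ sources of $v$ are independent copies of the history of $v$. Note that $b_1=1/2$.

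Reveal the depth-$t$ ancestries of two different automata of the finite network, slot by slot. They form two disjoint trees except with probability at most $8L^{2t}/N$. So the network average of any $[0,1]$-valued function of the history up to $t$ differs from its tree expectation by at most $17L^{2t}/N$ in mean square.

By Chebyshev's inequality, with probability tending to one, the connectivity and the self-overlap of the finite network stay within $N^{-1/5}$ of their tree values for all $t\le\ln N/(4\ln L)$. From now on we work on the tree.

### B. Balance of activity and links

Let $U_t$ be the probability that $v$ is excited at $t$. Let $c_t$ and $g_t$ be the probabilities that it cuts and restores a link at step $t$.

**Lemma 1.** *For $t\ge1$,*

$$b_{t+1}=q\,[h+(1-h)U_t],\tag{7}$$

$$\max\{b_t,\;K_tb_t-L^2b_t^2\}\le U_t\le K_tb_t-\max\{1,K_t-2\}\,b_t^2,\tag{8}$$

$$K_{t+1}=K_t+g_t-c_t,\qquad c_t\le\epsilon b_t^2,\qquad h\,P(|\Lambda_v(t)|<L)\le g_t\le h.\tag{9}$$

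*Proof.* Let $\mathcal G$ be generated by the histories of the sources of $v$ and by the coins and slot choices of $v$. For $t\geq1$ the state $x_v^t$ is a table entry. Its *address* is the serial number of the table together with the input word. Addresses are $\mathcal G$-measurable, and entries at different addresses are independent Bernoulli($p$) variables, independent of $\mathcal G$.

The address changes at step $t$ exactly on the event $E_t$ that $v$ is excited or driven. (A cut can occur only when $v$ is excited.) Two different entries disagree with probability $q$, which gives (7).

The live set is a function of the histories of the anchors and of the coins and slot choices of $v$. Hence

$$\Lambda_v(\cdot)\ \text{ is independent of the histories of the sources in slots }3,\dots,L.\tag{10}$$

Thus the expected number of live slots whose source flips at $t$ is $K_tb_t$. Any two sources flip together with probability $b_t^2$, so Bonferroni's inequality gives $U_t\ge K_tb_t-L^2b_t^2$. The first anchor alone gives $U_t\ge b_t$.

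For the upper bound, put $b=b_t$ and $n=|\Lambda_v(t)|-2$. Conditioning on the anchors and on the coins and choices of $v$,

$$U_t\le 2b-b^2+E\,[1-(1-b)^n].$$

The bracket is at most $nb$. It is also at most $nb-(n-1)b^2$: this is clear for $n=0$, and for $n\geq 1$ it follows from $1-(1-b)^n=b\sum_{j<n}(1-b)^j$. Since $En=K_t-2$, we obtain (8).

Finally, (9) follows from the rules and the independence of the two anchors. ∎

In particular $0<b_t\le1/2$, and

$$b_{t+1}\ge q\max\{b_t,h\},\qquad b_{t+1}\ge b_t(\lambda_t-L^2b_t).\tag{11}$$

### C. The critical line cannot be crossed

**Lemma 2.** *Under the hypotheses of Theorem 1, $y_t\ge b_t/2$ for all $t\ge t_0=1$. If $h>0$, $L\ge K_c+1$ and (3) holds, the same inequality holds for all $t\ge t_0=1+\lceil6K_c/(qh)\rceil$, whatever $K_0$.*

*Proof.* Let $D_t=y_t-b_t/2$ and $m=\max\{1,K_c-2\}$. Treating $K_c\le3$ and $K_c\ge3$ separately, we find $q(2m-1)\ge1/3\ge4\epsilon$.

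If $y_t\ge0$, then (7) and (8) give $b_{t+1}\le b_t+qy_tb_t-qmb_t^2+qh$. Together with (9),

$$D_{t+1}\ge\Big(1-\frac{qb_t}2\Big)D_t+\Big[\frac{q(2m-1)}4-\epsilon\Big]b_t^2+g_t-\frac{qh}2 .\tag{12}$$

If $y_t<0$, we use $\max\{1,K_t-2\}\ge m+y_t$. This gives

$$b_{t+1}\le b_t+qy_tb_t(1-b_t)-qmb_t^2+qh\le b_t-qmb_t^2+qh,$$

and so $D_{t+1}\ge D_t+g_t-qh/2$. In both cases

$$D_{t+1}\ge\min\{D_t,0\}+g_t-qh/2.\tag{13}$$

For $h=0$ we have $D_1=K_0-K_c-1/4\ge0$, and (13) keeps $D_t$ nonnegative.

Now let $h>0$. If $y_t>1/3$, then $y_{t+1}>1/3-1/48>1/4$, so $D_{t+1}>0$. If $y_t\le1/3$, then

$$P(|\Lambda_v(t)|<L)\ge\frac{L-K_t}{L-2}\ge\frac{2/3}{K_c-1}\ge\frac{2q}3,$$

so $g_t-qh/2\ge qh/6$. Thus $D_t$ gains at least $qh/6$ per step until it is nonnegative, and it then remains nonnegative. Since $D_1>-K_c$, this happens by time $t_0$. ∎

### D. Flips at two different times

The wiring is quenched, so the flips of one automaton at different times are correlated. The next lemma bounds this correlation. For $s\neq t$, let $r(s,t)$ be the probability that $v$ flips at both $s$ and $t$.

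**Lemma 3.** *Suppose that $K_t\ge K_c$ for all $t\ge t_0$. There are a constant $\Gamma=\Gamma(p,L,\eta)$ and a finite time $t_1\ge t_0$ such that*

$$r(s,t)\le\Gamma\,b_sb_t\qquad(t>s\ge t_1).$$

*If $t_0=1$, one can take $t_1=1$.*

*Proof.* Let $s<t$. Flips at $s+1$ and $t+1$ require $E_s\cap E_t$. On this event their joint probability, given $\mathcal G$, is at most $q$.

Suppose in addition that the mutation coin of step $t$ is up. Then $x_v^{t+1}$ comes from a new table. Condition on $x_v^s\ne x_v^{s+1}$. If $x_v^t$ shares its address with one of these two states, it is a fair bit and differs from $x_v^{t+1}$ with probability $1/2$. Otherwise it differs with probability $q\le1/2$. So in this case the joint probability is at most $q/2$.

The mutation coin is independent of $E_s\cap E_t$. Therefore

$$r(s+1,t+1)\le q\,(1-\eta/2)\,P(E_s\cap E_t).$$

On $E_s\cap E_t$, either one source flips at both times and its slot is live at $t$, or the two events have separate causes (different sources, or the drive). By (10) and independence,

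$$P(E_s\cap E_t)\le K_t\,r(s,t)+(Lb_s+h)(Lb_t+h).$$

Put $R(s,t)=r(s,t)/(b_sb_t)$, and note that $R(s,t)\le1/\max\{b_s,b_t\}$. Choose $\beta\in(0,L^{-2})$ with

$$1-\eta/2\le(1-\eta/4)(1-L^2\beta)^2 .$$

Let $t>s\ge t_0$, and suppose first that $b_s,b_t\le\beta$. Since $\lambda_s,\lambda_t\ge1$, (11) gives

$$b_{s+1}b_{t+1}\ge\lambda_t(1-L^2\beta)^2b_sb_t .$$

It also gives $Lb_t+h\le(L+1)b_{t+1}/q$, and likewise for $s$. Hence

$$R(s+1,t+1)\le(1-\eta/4)R(s,t)+(L+1)^2/q .$$

If instead $b_s$ or $b_t$ exceeds $\beta$, then (11) gives $R(s+1,t+1)\le1/(q\beta)$. With $C_0=(L+1)^2/q+1/(q\beta)$, iteration yields

$$R(s,t)\le(1-\eta/4)^{s-t_0}/b_{t_0}+4C_0/\eta .$$

Take $\Gamma=2+4C_0/\eta$, and take $t_1$ so large that the first term is at most $2$ for $s\ge t_1$. If $t_0=1$, this holds at once because $b_1=1/2$. ∎

### E. The disconnections cannot stall

We first show that lasting activity would reach almost every automaton and strip it of its removable links.

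**Lemma 4.** *Suppose that $K_t\ge\bar K$ for all $t\ge t_0$, where $\bar K\ge K_c$ and $\bar K>2$. Put $\delta=(\bar K-2)/(4L)$. There is a constant $M=M(p,L,\epsilon,\eta,\bar K)$ such that*

$$\sum_{s\in I}b_s^2\le M$$

*for every finite interval $I$ of times $s\ge t_1$ with $h|I|\le\delta$.*

*Proof.* Write $\mu=\sum_{s\in I}b_s^2$ and assume $\mu\ge1$. Let $u,u'$ be the anchors of $v$. For a word $\omega\in\{1,2\}^d$, let $w_\omega$ and $w'_\omega$ be the ancestors reached from $u$ and $u'$ by following the slots listed in $\omega$. These $2^{d+1}$ automata have independent histories.

Let $X_\omega$ count the times in $I$ at which $w_\omega$ and $w_\omega'$ both flip. Then $EX_\omega=\mu$, and Lemma 3 gives

$$EX_\omega^2=\mu+\sum_{s\ne s'}r(s,s')^2\le(1+\Gamma^2)\mu^2 .$$

By the Paley–Zygmund inequality, $P(X_\omega\ge\mu/2)\ge1/(4+4\Gamma^2)$. We can therefore fix $d$, depending only on $\Gamma$ and $\delta$, so that some $\omega$ has $X_\omega\ge\mu/2$ with probability at least $1-\delta/2$.

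Condition on the subtrees of all the $w_\omega$ and $w_\omega'$, and select such an $\omega$. Among its joint flips, select at least $\mu/(2d+2)$ whose times are more than $d$ apart.

If an anchor of an automaton flips, that automaton flips at the next time with conditional probability at least $\rho=\eta\min\{p,1-p\}$, whatever the past. Indeed, it suffices that it mutates and that the new entry differs from its present state.

So a selected joint flip at time $s$ travels down both paths, and causes an attempt by $v$ at step $s+d$, with conditional probability at least $\epsilon\rho^{2d}$. Different selected flips use disjoint sets of steps. The number of attempts during $I+d$ therefore dominates a binomial variable with $\lceil\mu/(2d+2)\rceil$ trials and success probability $\epsilon\rho^{2d}$. Choose $M\ge1$ so that, for $\mu>M$, this variable is at least $L$ with probability at least $1-\delta/2$.

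If $v$ makes $L$ attempts during $I+d$ and is not driven in that interval, it ends the interval with two links. So $\mu>M$ would imply

$$K_{\max I+d+1}\le2+L(\delta+h|I|)\le2+\tfrac12(\bar K-2)<\bar K,$$

which contradicts the hypothesis. ∎

One might still fear that coincidences occur mostly at automata with nothing left to cut. The next lemma excludes this.

**Lemma 5.** *Let $p\ne1/2$ and $\delta=(K_c-2)/(4L)$. There is $\kappa=\kappa(p,L,\epsilon,\eta)>0$ such that $c_t\ge\kappa b_t^2$ in each of the following cases:*

- *for all $t\ge1$, under the hypotheses of Theorem 1;*
- *for all large $t$, under those of Theorem 4 with $0<h\le\delta/2$.*

*Proof.* By Lemma 2, Lemmas 3 and 4 apply with $\bar K=K_c>2$. If $h=0$, let $I=\{1,\dots,t-1\}$. If $h>0$, let $I$ consist of the $\lfloor\delta/h\rfloor$ steps preceding $t$, with $t$ so large that they all come after $t_1$.

Let $J$ be the event that both anchors flip at $t$, and let $Y$ count their joint flips in $I$. Then

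$$E[Y\mid J]=\sum_{s\in I}\frac{r(s,t)^2}{b_t^2}\le\Gamma^2M .$$

By Jensen's inequality, given $J$, there is no attempt during $I$ with probability

$$E[(1-\epsilon)^Y\mid J]\ge(1-\epsilon)^{\Gamma^2M}.$$

If $h=0$, the automaton then still has $K_0\ge3$ links at time $t$. If $h>0$, it has at least three provided that it is also driven at some step of $I$. This is an independent event of probability at least $1-e^{-\delta/2}$. So we may take

$$\kappa=\epsilon\,(1-\epsilon)^{\Gamma^2M}(1-e^{-\delta/2}).\qquad∎$$

### F. Convergence and its rate

Put $A=2L^2/q^2$ and $A'=(A+1)/q$. From (11) and $y_{t+1}\le y_t+h$ we get two implications:

$$y_t\ge Ab_t\ \Longrightarrow\ b_{t+1}\ge b_t(1+qy_t/2),\tag{14}$$

$$y_t<Ab_t\ \Longrightarrow\ y_{t+1}\le A'b_{t+1}.\tag{15}$$

*Proof of Theorem 1.* The sequence $K_t$ is nonincreasing, and $y_t\ge b_t/2>0$ by Lemma 2.

Suppose that its limit $K_\infty$ exceeds $K_c$. Lemma 4 with $\bar K=K_\infty$ gives $\sum_t b_t^2<\infty$, so $b_t\to0$. But $qK_\infty>1$, so by (11) the positive sequence $b_t$ increases whenever it is small enough. This is a contradiction. Hence $K_t\downarrow K_c$, and $b_t\le2y_t\to0$.

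For the lower bound in (4), we use (11) with $\lambda_t\ge1$. If $b_t\le1/(2L^2)$, then $1/b_{t+1}\le1/b_t+2L^2$. Otherwise $1/b_{t+1}\le2L^2/q$. By induction,

$$b_t\ge\frac q{2L^2t}.\tag{16}$$

For the upper bound, let $p\neq1/2$. By (14), the ratio $y_t/b_t$ cannot increase while it is at least $A$. By (15), it cannot jump from below $A$ to above $A'$. Since $y_1/b_1\le2L\le A'$, we have $y_t\le A'b_t$ for all $t$.

Lemma 5 now gives $y_{t+1}\le y_t-\kappa y_t^2/A'^2$. Therefore $1/y_{t+1}\ge1/y_t+\kappa/A'^2$, and $y_t\le C/t$. ∎

*Proof of Theorem 4.* Take $h_0=(K_c-2)/(8L)$ and $t\ge t_0$. Lemma 2 gives the middle inequality of (5), and $\lambda_t\ge1$. By (7) and (8),

$$b_{t+1}=qh(1-U_t)+qU_t\ge qh(1-Lb_t)+b_t-L^2b_t^2 .$$

Let $\theta=\sqrt{qh}/(2L)$. If $b_t\le\theta$, then $b_{t+1}\ge b_t+qh/4$. If $b_t>\theta$, then $b_{t+1}>q\theta$ by (11). So $b_t\ge q\theta$ for all large $t$, which is the lower bound.

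For such $t$, suppose that $y_t\ge Ab_t$. Then $y_t\ge Aq\theta\ge2\sqrt{h/q}$, and so

$$y_{t+1}\le y_t+h\le y_t(1+qy_t/4).$$

Comparing with (14), the ratio $y_t/b_t$ shrinks by a factor which is bounded away from one, for fixed $h$. The ratio therefore falls below $A$ in finite time, and by (15) it never exceeds $A'$ afterwards.

By Lemma 5, for all large $t$,

$$y_{t+1}\le y_t+h-\kappa y_t^2/A'^2 .$$

Thus $y_t$ drops by at least $h$ at each step while it exceeds $A'\sqrt{2h/\kappa}$, and it never rises by more than $h$. Eventually $y_t\le A'\sqrt{2h/\kappa}+h$. ∎

### G. Other disconnection rules

*Proof of Theorem 2.* Property (10) still holds, since the cuts of $v$ are decided by the flags of its anchors and by its own coins. Hence (8) holds. The address now changes when $v$ is excited or cuts a link, so

$$qU_t\le b_{t+1}\le q(U_t+c_t).$$

In particular (11) holds.

The probability $\sigma_t$ that a flag is up obeys $\sigma_1=b_1$ and $\sigma_t=(1-\nu)b_t+\nu\sigma_{t-1}$. Since $\nu\le q/2$ and $b_{t-1}\le b_t/q$, induction gives $\sigma_t\le2b_t$. Hence $c_t\le4\epsilon b_t^2$.

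In the derivation of (12), the loss $\epsilon b_t^2$ is replaced by

$$(1+q/2)c_t\le5\epsilon b_t^2\le b_t^2/12 .$$

So $y_t\ge b_t/2>0$ for all $t$, as before.

Suppose that $K_\infty>K_c$. By (11), $\beta_*=\limsup_t b_t>0$. Each pair $w_\omega,w_\omega'$ from the proof of Lemma 4 then flips jointly at infinitely many times with probability at least $\beta_*^2$. At least one of the $2^d$ independent pairs does so with probability at least $1-(1-\beta_*^2)^{2^d}$.

Condition on the state histories of all these automata, and select such a pair. Each of its joint flips raises both flags, is copied down both paths, and causes an attempt by $v$, with probability at least $\epsilon(1-\nu)^2(\nu/2)^{2d}$. The coins involved are independent of the conditioning, and different times use different coins. So $v$ makes infinitely many attempts.

Letting $d\to\infty$, this happens almost surely. Then $K_\infty=2\le K_c$, a contradiction. Thus $K_t\downarrow K_c$ and $b_t\le2y_t\to0$. ∎

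*Proof of Proposition 3.* In both cases the connectivity is nonincreasing. It therefore suffices to rule out that it stays at or above $K_c$, where $K_c>2$. Suppose that it does.

(a) Equations (7), (8), (10), (11) and Lemma 3 remain valid, with the same proofs. Hence (16) holds, and $\sum_t b_t=\infty$.

Now repeat the proof of Lemma 4 with $X_\omega$ counting the flips of $w_\omega$ alone, and with $\mu=\sum_{s\in I}b_s$. Then $EX_\omega^2\le(1+\Gamma)\mu^2$ for $\mu\ge1$, and only one path is needed. The conclusion is $\sum_tb_t\le M$, a contradiction.

(b) Let $P_k(t)$ be the fraction of automata with $k$ links, for $2\le k\le10$. Let $\Phi_k=p^k+kp^{k-1}(1-p)$, which is less than one and decreases with $k$. With $b=1-a$, the equations of [3] give

$$b(t+1)=q\big[1-(1-b(t))^{K(t)}\big],$$

$$K(t)-K(t+1)=\sum_{k=3}^{10}(1-\Phi_k)\big(1-a(t)^k\big)P_k(t).$$

Since $1-P_2\ge(K-2)/8$, the last sum is at least $(1-\Phi_3)(K_c-2)\,b(t)/8$. Hence $\sum_tb(t)<\infty$.

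On the other hand, $b(t)>0$ and $b(t+1)\ge b(t)\,[1-K_cb(t)/2]$. Because $b$ is summable, a tail of the product of these brackets converges to a positive number. So $b(t)$ stays bounded away from zero, a contradiction. ∎

### H. Avalanches

*Proof of Theorem 5.* Consider the descendants of the inverted automaton within $n$ slots, live or dead, together with their ancestries to depth $t+n$. These determine $Z_0,\dots,Z_n$.

Reveal this structure slot by slot. Its size is tight as $N\to\infty$, so with probability tending to one it contains no cycle. Its limit is the following tree. For each $j\le L$, a descendant $w$ has an independent Poisson(1) number of children whose slot $j$ has source $w$. The other slots of each child carry independent copies of the tree of Section V.A.

On this tree, only descendants of generation $k$ can be damaged after $k$ steps. Condition on the generations up to $k$ and on their ancestries. Let $w$ be a damaged automaton of generation $k$, and let $z$ be a child of $w$ through slot $j$.

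If $j\le2$, the slot is live. If $j\ge3$, its status at time $t$ is decided by the anchors, coins and choices of $z$, which are independent of the conditioning. In either case it is live with probability $\pi_j=P(j\in\Lambda_v(t))$, and $\sum_j\pi_j=K_t$.

If the slot is live, the two copies read two different entries of the table that $z$ holds at time $t$. The addresses do not depend on the entries of the tables of $z$. So $z$ is damaged with probability $q$.

Different children use disjoint randomness. By thinning, the numbers of damaged children of the damaged automata are independent Poisson variables of mean $q\sum_j\pi_j=\lambda_t$. ∎

## VI. Summary

We have shown that a local disconnection rule can bring an RBN exactly to the line $2p(1-p)K=1$. The wiring is quenched, adaptation acts at a fixed rate, and the parameters can be chosen anywhere in an explicit range. For $p\ne1/2$ the distance to the line decays as $1/t$, and under a steady drive it is of order $\sqrt h$. The evolved network is critical in the dynamical sense, with exactly known avalanche laws. This is the behavior sought in [3]. The mean-field equations given there, like the one-flip version of our rule, overshoot.

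Several questions remain open. The limit $N\to\infty$ is taken before $t\to\infty$. For a finite network our estimates cover times up to order $\ln N$, and we have not determined where it finally stops. The bound $\epsilon\le1/12$ is sufficient, and we do not claim that it is optimal. Lemma 2 also holds with neither mutations nor flags, so that network never enters the ordered phase, but we do not know whether it reaches the line. Finally, it would be interesting to treat all inputs symmetrically, and to extend the argument to threshold networks.
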